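\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\ts}{\otimes}
\newcommand{\Bp}{B_q^{++}}
\newcommand{\Bm}{B_q^{--}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Modules over q-Boson algebras and Taylor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of X.~Fang's equivalence between locally nilpotent modules over a q-Boson algebra and modules over its torus. The proof is one induction, which removes the leading term of a vector using a pair of dual bases. The semi-simplicity of $\OO(B_q)$ and a product formula for the extremal projector follow.
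\end{abstract}

\maketitle

\section{Introduction}

The q-analogue of bosons was introduced by M.~Kashiwara in his work on crystal bases. He stated in \cite[Remark 3.4.10]{Kas91} that a module on which the raising operators act locally nilpotently is a direct sum of copies of $U_q^-(\g)$. Two early direct proofs turned out to have gaps, as their authors explain in \cite{Nak04} and \cite{Tan09}.

Three complete proofs are known to us. T.~Nakashima \cite{Nak04} treats weight modules over the algebra $B_q(\g)$, which includes a torus. He builds an extremal projector from the canonical element of the Drinfel'd pairing, and needs the inverse of this element and its commutation rules in a completed tensor product. A.~Masuoka \cite{Mas09} works with general Nichols algebras; he identifies a completed smash product with an endomorphism algebra and defines the projector there. X.~Fang \cite{Fan10} turns a module into a comodule over a braided Hopf algebra, checks that the result is a braided Hopf module, and applies the structure theorem for such modules. His main result \cite[Theorem 2]{Fan10} requires no weight decomposition: taking maximal vectors is an equivalence from locally nilpotent $B_q(\g)$-modules to arbitrary modules over the torus.

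In this article we prove Fang's theorem by finite dimensional linear algebra. The model is Taylor's formula. If a polynomial $p(x)$ is killed by $\partial^{d+1}$, then $\partial^dp$ is a constant and $p-\frac{x^d}{d!}\partial^dp$ is killed by $\partial^d$. Repeating this step expands $p$ from the top down.

For a q-Boson algebra, we replace $\partial^d$ and $x^d/d!$ by dual bases $(u_a)$ and $(x_a)$ of the raising and lowering operators of degree $d$. If a vector $m$ is killed by all raising operators of degree $d+1$, then the $u_am$ are maximal vectors, and
$$m-\sum_a x_a u_a m$$
is killed by all raising operators of degree $d$. The earlier proofs all rest on a closed formula for the \emph{constant} term of a vector, which is given by the extremal projector and involves all degrees at once. The \emph{leading} term can be read off from the pairing in a single degree. As a result we need no projector, coproduct, antipode, braiding or completion.

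Section \ref{construction} recalls the pairing and the algebras it defines. Section \ref{modules} proves the equivalence and then deduces the semi-simplicity and a formula for the projector.

Induction on leading terms is an old device. Taylor lemmas for a single skew derivation appear in \cite{Jos95} and \cite[Lemma 12]{Fan11}, and a triangular argument of the same kind proves Skryabin's equivalence for Whittaker modules \cite{Skr02}. The injectivity half of our argument is the usual proof that a Fock space is simple; compare \cite{Kas91} and \cite[Theorem 2.11]{SY13}. Our contribution is to observe that this device, applied to all the raising operators of one degree together, gives the whole theorem.

\section{Construction of q-Boson algebras}\label{construction}

The material of this section is standard (see \cite[Section 3]{Kas91} and \cite[Chapter 1]{Lus93}). We include the verification that the objects in the theorem are well defined.

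\subsection{Definitions and notations}
Let $\g$ be a finite dimensional complex semi-simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_n$, weight lattice $\PP$ and invariant inner product $(\cdot,\cdot)$, rational on $\PP$. Let $q\in\C^*$ not be a root of unity. We fix a logarithm of $q$, so that $q^r$ is defined for $r\in\mathbb{Q}$ and equals $1$ only for $r=0$. The torus $U_q^0$ is the group algebra of $\PP$, with basis $(t_\lambda)_{\lambda\in\PP}$.

Let $\widetilde{B}$ be the algebra generated by $U_q^0$ and $e_i,f_i$ ($1\leq i\leq n$) with relations
\begin{gather}
t_\lambda e_i=q^{(\lambda,\alpha_i)}e_it_\lambda,\qquad
t_\lambda f_i=q^{-(\lambda,\alpha_i)}f_it_\lambda,\label{torus}\\
e_if_j=q^{-(\alpha_i,\alpha_j)}f_je_i+\delta_{ij}.\label{boson}
\end{gather}
Our $e_i$ is the $e_i'$ of \cite{Kas91} and \cite{Fan10}. Let $T^+$ and $T^-$ be the free algebras on the $e_i$ and on the $f_i$. The \emph{degree} of a word is its length, and its \emph{multidegree} records how often each index occurs.

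\subsection{The pairing}
Let $f_i$ act on $T^-$ by left multiplication, $t_\lambda$ by the algebra automorphism $f_j\mapsto q^{-(\lambda,\alpha_j)}f_j$, and $e_i$ by the skew derivation
\begin{equation}\label{leibniz}
e_i.1=0,\qquad e_i.f_j=\delta_{ij},\qquad e_i.(xy)=(e_i.x)y+(t_{\alpha_i}.x)(e_i.y).
\end{equation}
This makes $T^-$ a $\widetilde{B}$-module. Indeed, \eqref{torus} holds because $e_i$ deletes a letter $f_i$ and $f_i$ adds one, while \eqref{boson} is the case $x=f_j$ of \eqref{leibniz}.

For $u\in T^+$ and $x\in T^-$, let $\vp(u,x)$ be the constant term of $u.x$. Let $I^+\subset T^+$ and $I^-\subset T^-$ be the two radicals of $\vp$. Words of different multidegrees are orthogonal, so $I^+$ and $I^-$ are spanned by multihomogeneous elements.

\begin{definition}
The q-Boson algebra $B_q=B_q(\g)$ is the quotient of $\widetilde{B}$ by the ideal generated by $I^+$ and $I^-$. The quantized Weyl algebra $W_q=W_q(\g)$ is its subalgebra generated by the $e_i$ and $f_i$. We write $\Bp$ (resp.\ $\Bm$) for the subalgebra generated by the $e_i$ (resp.\ the $f_i$), and $\Bp(d)$ (resp.\ $\Bm(d)$) for the span of its words of degree $d$.
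\end{definition}

\begin{remark}
These are the relations obtained in \cite[Sections 3.2 and 3.3]{Fan10}, where one also divides by the radicals; we keep one of the two tori that occur there. The Hopf pairing of \cite{Fan10} restricts to our $\vp$. Indeed, it is the counit applied to $u.x=\sum\vp(u,x_{(1)})x_{(2)}$, and this action satisfies \eqref{leibniz} because $\Delta(e_i)=e_i\ts1+t_{\alpha_i}\ts e_i$.

It is classical that $I^\pm$ are the ideals generated by the quantum Serre relations \cite[Corollary 8.30]{Jan96}. As in \cite{Fan10}, this identifies $B_q$ with the algebra presented by Serre relations. The same fact is quoted in \cite[Proposition 4.1]{Nak04}. It has no other role here.
\end{remark}

\subsection{The action on $\Bm$}

\begin{lemma}\label{fock}
The subspace $I^-$ is a two-sided ideal of $T^-$, and the action above induces a $B_q$-module structure on $T^-/I^-$.
\end{lemma}

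\begin{proof}
Let $u\in T^+$ be multihomogeneous. Moving $f_j$ to the left by \eqref{boson} gives $uf_j=cf_ju+u'$ with $c\in\C$ and $u'\in T^+$. Hence, for all $x\in T^-$,
\begin{equation}\label{move}
u.(f_jx)=cf_j(u.x)+u'.x,\qquad \vp(u,f_jx)=\vp(u',x).
\end{equation}
So $I^-$ is stable under $f_j$. It is stable under $t_\lambda$ by homogeneity, and under $e_i$ because $\vp(u,e_i.x)=\vp(ue_i,x)$. Thus $T^-/I^-$ is a $\widetilde{B}$-module.

By \eqref{leibniz}, the space $I^-+I^-f_j$ is stable under all $e_i$. Its elements have no constant term, so it lies in $I^-$. Therefore $I^-$ is a two-sided ideal, and it acts by zero on $T^-/I^-$.

Finally, if $u\in I^+$ is multihomogeneous, then $u.1=\vp(u,1)=0$, and $u'\in I^+$ by the second formula in \eqref{move}. The first formula now shows, by induction on the degree, that $I^+$ kills every word in $T^-$.
\end{proof}

The natural surjection $T^-/I^-\to\Bm$ is injective, as one sees by acting on the class of $1$. Thus $\Bm=\bigoplus_{d\geq0}\Bm(d)$ is a $B_q$-module with $\Bm(0)=\C$. Since we have divided by the radicals,
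\begin{equation}\label{duality}
\Bp(d)\times\Bm(d)\to\C,\qquad (u,x)\mapsto u.x,
\end{equation}
is a nondegenerate pairing of finite dimensional spaces.

\section{Modules over q-Boson algebras}\label{modules}

\subsection{Modules over $W_q(\g)$}
For a $W_q$-module $M$ and $d\geq0$, put
$$M^{(d)}=\{m\in M\mid \Bp(d)\,m=0\},\qquad K(M)=M^{(1)}=\bigcap_i\ker e_i.$$
Then $0=M^{(0)}\subset M^{(1)}\subset\cdots$, and $K(M)$ is the space of maximal vectors. We call $M$ \emph{locally nilpotent} if it is the union of the $M^{(d)}$.

\begin{theorem}\label{taylor}
If $M$ is a locally nilpotent $W_q$-module, then
$$\mu_M:\Bm\ts K(M)\to M,\qquad x\ts v\mapsto xv,$$
is an isomorphism of $W_q$-modules, where $W_q$ acts on the first tensor factor.
\end{theorem}

\begin{proof}
For $v\in K(M)$ and $x\in\Bm$ we have $e_i(xv)=(e_i.x)v$: both sides vanish for $x=1$, and \eqref{boson} carries the equality from $x$ to $f_jx$. As $\mu_M$ also commutes with the $f_i$, it is $W_q$-linear.

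Fix $d\geq0$, and choose bases $(u_a)$ of $\Bp(d)$ and $(x_a)$ of $\Bm(d)$ which are dual for \eqref{duality}. For any vectors $v_a\in K(M)$, the $W_q$-linearity gives
\begin{equation}\label{coefficient}
u_b\sum_a x_av_a=\sum_a(u_b.x_a)v_a=v_b.
\end{equation}
Since $\Bp(d+1)$ is spanned by the $e_iu_b$, a vector $m$ lies in $M^{(d+1)}$ if and only if all the $u_bm$ lie in $K(M)$. In particular $\sum_ax_av_a\in M^{(d+1)}$. Moreover, for any $m\in M^{(d+1)}$, formula \eqref{coefficient} shows that
\begin{equation}\label{leading}
m-\sum_ax_av_a\in M^{(d)}\quad\Longleftrightarrow\quad v_b=u_bm\ \text{ for all }b.
\end{equation}
So exactly one family $(v_a)$ in $K(M)$ has this property. In other words,
$$M^{(d)}\oplus\bigl(\Bm(d)\ts K(M)\bigr)\to M^{(d+1)},\qquad (m',z)\mapsto m'+\mu_M(z),$$
is bijective. By induction from $M^{(0)}=0$, the map $\mu_M$ sends $\bigoplus_{k<d}\Bm(k)\ts K(M)$ bijectively onto $M^{(d)}$. Taking the union over $d$ finishes the proof.
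\end{proof}

\begin{remark}
The dual bases are finite because there are finitely many $e_i$. This matters: with infinitely many generators, a locally nilpotent module need not be semi-simple \cite[Section 3]{Tan09}.
\end{remark}

\subsection{Modules over $B_q(\g)$}
Let $\OO'(B_q)$ be the category of $B_q$-modules which are locally nilpotent over $W_q$. Let $\OO(B_q)$ be its full subcategory of \emph{weight modules}, that is, of those $M$ for which
$$M=\bigoplus_{\lambda\in\PP}M_\lambda,\qquad M_\lambda=\{m\in M\mid t_\nu m=q^{(\nu,\lambda)}m\text{ for all }\nu\in\PP\}.$$

For a $U_q^0$-module $V$, let the generators of $B_q$ act on $\Bm\ts V$ by
$$e_i(x\ts v)=e_i.x\ts v,\quad f_i(x\ts v)=f_ix\ts v,\quad t_\lambda(x\ts v)=t_\lambda.x\ts t_\lambda v.$$
The defining relations hold because they hold on $\Bm$. The $e_i$ lower the degree, so this module lies in $\OO'(B_q)$. In the other direction, \eqref{torus} shows that $K(M)$ is a $U_q^0$-submodule of any $B_q$-module $M$.

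\begin{theorem}[{\cite[Theorem 2]{Fan10}}]\label{main}
The functors $M\mapsto K(M)$ and $V\mapsto\Bm\ts V$ are quasi-inverse equivalences between $\OO'(B_q)$ and the category of all $U_q^0$-modules. They restrict to an equivalence between $\OO(B_q)$ and the category of $\PP$-graded vector spaces.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
The map $\mu_M$ is natural in $M$, and it is an isomorphism of $W_q$-modules by Theorem \ref{taylor}. It also commutes with the torus, since $t_\lambda xv=(t_\lambda.x)t_\lambda v$ by \eqref{torus}.

The subspace $K(\Bm)$ is graded. Its component of degree $d>0$ is orthogonal to $\Bp(d)$ under \eqref{duality}, hence zero. Therefore
$$K(\Bm\ts V)=K(\Bm)\ts V=1\ts V,$$
and $v\mapsto1\ts v$ is a natural isomorphism of $U_q^0$-modules $V\to K(\Bm\ts V)$. This proves the first assertion.

If $V$ is a weight module, so is $\Bm\ts V$, because words are weight vectors of $\Bm$. If $M$ is a weight module, so is $K(M)$, because $e_iM_\lambda\subset M_{\lambda+\alpha_i}$. Finally, distinct $\lambda\in\PP$ give distinct characters $t_\nu\mapsto q^{(\nu,\lambda)}$. So weight modules over $U_q^0$ and their morphisms are exactly $\PP$-graded vector spaces and graded linear maps. \qed

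\subsection{Semi-simplicity}
For $\lambda\in\PP$, let $\C_\lambda$ be the one dimensional $U_q^0$-module of weight $\lambda$, and put $H(\lambda)=\Bm\ts\C_\lambda$.

\begin{corollary}[{\cite[Theorem 6.1]{Nak04}}]
The $B_q$-modules $H(\lambda)$ are simple and pairwise non-isomorphic. Every object of $\OO(B_q)$ is a direct sum of such modules.
\end{corollary}

\begin{proof}
The corresponding statements hold for the $\C_\lambda$ among $\PP$-graded vector spaces, and $\OO(B_q)$ is closed under submodules and direct sums. Apply Theorem \ref{main}.
\end{proof}

\subsection{Extremal projector}
Although the projector was not needed above, the induction computes it. For a locally nilpotent $W_q$-module $M$, Theorem \ref{taylor} gives
$$M=K(M)\oplus\sum_if_iM.$$
Let $P$ be the projection onto the first summand. Nakashima's operator $\Gamma$ fixes $K(M)$ and kills each $f_iM$ \cite[Theorem 5.2 and Section 6]{Nak04}, so it agrees with $P$, up to his convention of using $q^{-1}$ in \eqref{boson}.

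For $d\geq1$, put $\theta_d=\sum_ax_au_a\in W_q$, where $(u_a)$ and $(x_a)$ are dual bases of degree $d$.

\begin{proposition}
For $m\in M^{(d+1)}$ we have $P(m)=(1-\theta_1)(1-\theta_2)\cdots(1-\theta_d)\,m$.
\end{proposition}

\begin{proof}
By \eqref{leading}, $1-\theta_k$ maps $M^{(k+1)}$ into $M^{(k)}$. So the right hand side lies in $M^{(1)}=K(M)$. It is congruent to $m$ modulo $\sum_if_iM$, since each $\theta_k$ has its image in that subspace.
\end{proof}

\noindent\textbf{Example.}
Let $\g=\mathfrak{sl}_2$ with $(\alpha,\alpha)=2$. Then $e.f=1$ and $e.f^2=(1+q^{-2})f$, so $\theta_1=fe$ and $\theta_2=f^2e^2/(1+q^{-2})$. If $e^3m=0$, then $\theta_1\theta_2m=f^2e^2m$, and
$$P(m)=m-fem+\frac{q^{-1}}{q+q^{-1}}f^2e^2m.$$
These are the first three terms of Kashiwara's series \cite[(3.2.2)]{Kas91}; see also \cite[Section 4.6]{Fan10}.

\end{document}
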